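\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title{The fixed angle scattering problem for Maxwell's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of an electromagnetic medium from the far field patterns of finitely many plane waves, known on an interval of frequencies. We prove that two waves travelling in opposite directions determine any smooth compactly supported conductivity. We also prove that a passive medium of Drude--Lorentz type, with anisotropic resonances whose strength, position and width vary from point to point, is determined by a finite set of waves that depends only on the order of the dispersion law. No smallness or convexity is assumed, and there is no gauge. The proofs carry the opposite wave argument of \cite{RS1,RS2,MPS} to complex frequencies, where it is combined with a Carleman estimate and an uncertainty principle.
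\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

This article deals with inverse scattering for Maxwell's equations when only finitely many incident directions are available. Let $B_r=\{x\in\R^3:|x|<r\}$ and $B=B_1$. We consider a nonmagnetic medium which is vacuum outside $B$, in units where the vacuum constants equal one. We write the time dependence as $e^{pt}$, so that a real frequency $\lambda>0$ corresponds to $p=-i\lambda$. The dot product is always bilinear, and $|\cdot|$ is the Hermitian norm.

Given a direction $\omega\in S^2$ and a polarization $v\in\C^3$ with $v\cdot\omega=0$, the total electric field solves
\begin{equation}\label{eq:maxwell}
\begin{cases}
\nabla\times\nabla\times E+p^2\eps(x,p)E=0,\\
E=e^{-p\,\omega\cdot x}v+E^s,
\end{cases}
\end{equation}
where the matrix $\eps$ is the complex permittivity. For $p=-i\lambda$ the field $E^s$ is required to satisfy the Silver--M\"uller radiation condition, and then
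\[
E^s(x)=e^{i\lambda|x|}|x|^{-1}E^\infty_\eps(\lambda,x/|x|;\omega,v)+O(|x|^{-2}),\qquad |x|\to\infty .
\]
The function $E^\infty_\eps$ is the \emph{far field pattern}. There are two classical ways to pose the inverse problem.
\begin{itemize}
\item[1.] \emph{Fixed frequency}. The far field pattern is known for one $\lambda$ and all $(\omega,v)$. These data depend on four variables.
\item[2.] \emph{Fixed angle}. The far field pattern is known for $\lambda$ in an interval and for finitely many $(\omega,v)$. These data depend on three variables, so the problem is formally determined.
\end{itemize}

In the second problem one has to say how $\eps$ depends on the frequency. The usual laws of Ohm, Debye, Drude and Lorentz give
\begin{equation}\label{eq:laws}
\eps(x,p)=\Big(1+\frac{\sigma_0(x)}{p}+\sum_l\frac{s_l(x)}{p+\beta_l(x)}\Big)I+\sum_l\frac{Q_l(x)}{p^2+\kappa_l(x)p+\nu_l(x)},
\end{equation}
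with finite sums, nonnegative scalar coefficients and positive semidefinite matrices $Q_l$. We work in a larger class, which also contains cold magnetized plasmas. We call $\eps$ \emph{admissible of order $m$} if
\[
\eps(x,p)=I+\frac{N(x,p)}{d(x,p)}
\]
and the following conditions hold.
\begin{itemize}
\item[i)] $d$ is a monic scalar polynomial in $p$ of degree $m$ with smooth coefficients, and $N$ is a polynomial in $p$ of degree at most $m-1$ with coefficients in $C_c^\infty(B;\C^{3\times3})$.
\item[ii)] The coefficient of $p^{m-1}$ in $N$ is $\sigma(x)I$ with $\sigma\ge0$.
\item[iii)] The medium is passive: if $\Re p>0$, then $d(\cdot,p)$ has no zeros in $\ol B$ and $\Re(p\,\eps(x,p)\xi\cdot\ol\xi)\ge(\Re p)|\xi|^2$ for all $x\in\R^3$ and $\xi\in\C^3$.
\end{itemize}
A frequency $\lambda>0$ is \emph{regular} if at $p=-i\lambda$ the function $d$ has no zeros in $\ol B$ and, for some $c\in\C$,
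\begin{equation}\label{eq:coercive}
\Re(c\,\eps(x,p)\xi\cdot\ol\xi)\ge|\xi|^2\qquad\text{for all }x\in\R^3,\ \xi\in\C^3.
\end{equation}
All large frequencies are regular. So is every frequency at which the medium is a transparent dielectric, however large or anisotropic its refractive index may be. From now on $\Lambda$ is a nonempty open interval of frequencies that are regular for the media under consideration. By Proposition \ref{prop:direct} the far field pattern is defined on $\Lambda$ outside a discrete set, and equality of far field patterns on $\Lambda$ is understood outside such a set.

Let us recall what is known. The fixed frequency problem for isotropic media was solved in \cite{CP,OPS}. Anisotropic media with a special structure are treated in \cite{KSU}, and from full time domain boundary data in \cite{KLS}. For formally determined data, the method of Bukhgeim and Klibanov \cite{BK} applies to Maxwell's system, see for instance \cite{LY}. It needs a field or a source that does not vanish in the medium at the initial time, which rules out scattering experiments. The closest results that we know are due to Romanov. In \cite{Ro1} four plane waves are shown to determine a permittivity and a conductivity that are close to constants, and \cite{Ro2} gives a conditional stability estimate for the spatial factor of a memory kernel.

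For scalar equations the theory is more complete. Rakesh and Salo \cite{RS1,RS2} proved that two opposite plane waves determine a potential. Mero\~no, Potenciano-Machado and Salo \cite{MPS} extended this to first order perturbations. Later works treat variable principal parts under smallness or geometric hypotheses \cite{MS,MaPS,ORS1,ORS2}, and time dependent coefficients \cite{KRS,ORS3}. As far as we know, global uniqueness in the fixed angle problem for Maxwell's equations has been open, even for a scalar conductivity.

Our first theorem says that two experiments suffice when one scalar function is unknown.

\begin{Theorem}\label{thm:two}
Let $\omega\in S^2$, and let $v_+,v_-\in\C^3\setminus\{0\}$ satisfy $v_\pm\cdot\omega=0$. Let $\eps_1,\eps_2$ be admissible, and assume that
\begin{equation}\label{eq:one_unknown}
\eps_1(x,p)-\eps_2(x,p)=f(x)\alpha(p)I
\end{equation}
for some $f\in C_c^\infty(B)$ and some rational function $\alpha$. If
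\[
E^\infty_{\eps_1}(\lambda,\cdot\,;\pm\omega,v_\pm)=E^\infty_{\eps_2}(\lambda,\cdot\,;\pm\omega,v_\pm)\qquad\text{for }\lambda\in\Lambda,
\]
then $\eps_1=\eps_2$.

In particular, if $\eps=(1+\sigma(x)/p)I$ with $0\le\sigma\in C_c^\infty(B)$, then the far field patterns of these two waves on any interval of positive frequencies determine the conductivity $\sigma$.
\end{Theorem}
\noindent Condition \eqref{eq:one_unknown} means that the media differ in the concentration of one isotropic constituent. The rest of the medium may be anisotropic, and a single polarization is used in each direction.

The next theorem recovers the whole permittivity. Let $\mathcal P_m$ be the space of restrictions to $S^2$ of polynomials of degree at most $2m+1$. Its dimension is $M=4(m+1)^2$. We say that $\omega_1,\dots,\omega_{M+2}\in S^2$ are \emph{in general position} if any three of them are linearly independent, and if for any $M$ of them, with any choice of signs, no nonzero element of $\mathcal P_m$ vanishes at the resulting $M$ points. This asks that finitely many nontrivial real analytic determinants be nonzero. Hence it holds on an open set of full measure, and the directions can be taken in an arbitrarily narrow cone.

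\begin{Theorem}\label{thm:aniso}
Let $\eps_1,\eps_2$ be admissible of order $m$, and let $\omega_1,\dots,\omega_{M+2}$ be in general position. If
\[
E^\infty_{\eps_1}(\lambda,\cdot\,;\pm\omega_l,v)=E^\infty_{\eps_2}(\lambda,\cdot\,;\pm\omega_l,v)\qquad\text{for }\lambda\in\Lambda,
\]
for $l=1,\dots,M+2$ and all $v$ with $v\cdot\omega_l=0$, then $\eps_1=\eps_2$.
\end{Theorem}
\noindent By linearity two polarizations per direction are enough. The directions do not depend on the media, and the matrices $\eps_k$ need not be symmetric. Rays at the measured frequencies may form caustics or be trapped. We do not claim that the number of directions is optimal.

As in \cite{RS2,MPS}, a symmetry can replace the opposite wave.

\begin{Theorem}\label{thm:one}
Let $\eps_1,\eps_2$ be admissible and satisfy \eqref{eq:one_unknown}. Let $R$ be the reflection in the plane $\omega^\perp$, and assume that $\eps_k(Rx,p)=R\,\eps_k(x,p)R$ for $k=1,2$. If the far field patterns for one pair $(\omega,v)$ with $v\ne0$ agree on $\Lambda$, then $\eps_1=\eps_2$.
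\end{Theorem}
\noindent Admissible media become transparent as $\lambda\to\infty$. Our theorems do not cover a permittivity contrast that persists at infinite frequency, nor magnetic media.

The starting point of the proofs is the central idea of \cite{RS1,RS2,MPS}. In those papers a Carleman estimate is applied behind the front $\{t=\omega\cdot x\}$. It leaves a boundary term of no definite sign, which is cancelled by the wave with direction $-\omega$. For Maxwell's equations the divergence term puts derivatives of the unknown into the source, and we use the idea one Fourier mode at a time instead. For the weight $e^{\tau\theta\cdot x}$, the boundary term is a quadratic form whose symbol is a multiple of
\[
\Re\big((\zeta\cdot\zeta)\,\ol{\zeta\cdot\omega}\big),\qquad\zeta=\tau\theta+i\eta .
\]
This symbol is odd in $\omega$. Up to a negative factor, it is the real part of the complex frequency $p$ at which the wave with direction $\omega$ probes the mode $\zeta$. The total field is well controlled when $\Re p>0$. Thus, for almost every $\zeta$, one of two opposite waves yields an estimate.

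Two difficulties remain. The estimate breaks down near the cone $\zeta\cdot\zeta=0$, where $p$ is small, and the conductivity produces amplitudes that are not close to one. Both are removed by Lemma \ref{lemma:uncertainty}. It shows that, along a suitable sequence of weights, a compactly supported function concentrates at a point while its Fourier transform leaves the bad region. In Theorem \ref{thm:aniso} the coefficients of different orders are estimated jointly, in the spirit of the coupled estimates of \cite{MPS}.

Several tools are borrowed. The test solutions are complex geometrical optics solutions as in \cite{SU,CP}. The Carleman estimate rests on Tr\`eves' commutator identity for Gaussian weights \cite{Tr}, and its Sobolev index is shifted as in \cite{DKSU}. Integral identities for scalar fixed angle problems are used in \cite{St}, and at complex wave numbers in \cite{Ra,HZZZ}.

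Section \ref{sec:complex} moves the data to complex frequencies. Section \ref{sec:carleman} contains the Carleman estimate, the special solutions and the two lemmas on which the uniqueness proofs rest. Theorems \ref{thm:two} and \ref{thm:one} are proved in Section \ref{sec:two}, and Theorem \ref{thm:aniso} in Section \ref{sec:aniso}. The direct problem is treated in Appendix \ref{app:direct}, and a scalar solvability lemma in Appendix \ref{app:scalar}.

\section{The inverse problem at complex frequencies}\label{sec:complex}

\subsection*{The direct problem}
Let $R_0(p)$ denote convolution with $e^{-p|x|}/(4\pi|x|)$. The scattering problem \eqref{eq:maxwell} is equivalent to the volume integral equation
\begin{equation}\label{eq:LS}
E+(p^2-\nabla\nabla\cdot)R_0(p)\big((\eps-I)E\big)=e^{-p\,\omega\cdot x}v,
\end{equation}
see \cite[Chapter 9]{CK} and \cite{CDS}. We use \eqref{eq:LS} to define the total field for complex $p$. The following proposition is proved in Appendix \ref{app:direct}.

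\begin{Proposition}\label{prop:direct}
Let $\eps$ be admissible. There is a connected open set $\mathcal O$ containing $\{\Re p>0\}$ and $-i\Lambda$ such that \eqref{eq:LS} has a unique solution in $L^2_{\rm loc}$ for all $p\in\mathcal O$ outside a discrete set. The solution is meromorphic in $p$. No $p$ with $\Re p>0$ is exceptional, and for such $p$ the total field is the only solution of \eqref{eq:maxwell} with $E^s\in L^2(\R^3)$.
\end{Proposition}

\begin{Proposition}\label{prop:identity}
Let $\eps_1,\eps_2$ be admissible, and suppose that their far field patterns for $(\omega,v)$ agree on $\Lambda$. Let $\Re p>0$ and let $E_1$ be the total field for $\eps_1$. Then
\begin{equation}\label{eq:identity}
\int_BE'\cdot(\eps_1-\eps_2)E_1\,dx=0
\end{equation}
for every $E'\in C^2(B)$ that solves $\nabla\times\nabla\times E'+p^2\eps_2^tE'=0$ in $B$.
\end{Proposition}
\begin{proof}
Choose $r<1$ so that both media are vacuum outside $B_r$, and let $w=E_1-E_2$. If $p\in-i\Lambda$ is not exceptional, the components of $w$ solve the Helmholtz equation outside $\ol B_r$ and are $O(|x|^{-2})$. By Rellich's lemma $w=0$ outside $\ol B_r$. By Proposition \ref{prop:direct} and analytic continuation, the same is true for $\Re p>0$. It remains to test
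\[
\nabla\times\nabla\times w+p^2\eps_2w=-p^2(\eps_1-\eps_2)E_1
\]
against $E'$.
\end{proof}

\subsection*{Opposite directions}
For $\zeta\in\C^3\setminus\{0\}$ we define
\[
P=P(\zeta)=\frac{|\zeta\cdot\zeta|}{|\zeta|},\qquad\delta=\delta(\zeta)=\frac{|\zeta|}{P^2}\in(0,\infty].
\]
Note that $P\le|\zeta|$, and so $1/P\le\delta$. If $\zeta\cdot\omega\neq0$ we set
\begin{equation}\label{eq:prho}
p=-\frac{\zeta\cdot\zeta}{2\,\zeta\cdot\omega},\qquad\rho=\zeta+p\,\omega .
\end{equation}

\begin{Lemma}\label{lemma:opposite}
If $\delta<\infty$, then $\rho\cdot\rho=p^2$ and
\begin{equation}\label{eq:sizes}
|\rho|\ge|p|\ge\frac P2\ge\frac1{2\delta},\qquad\frac{|\rho|}{|p|^2}\le6\delta .
\end{equation}
Replacing $\omega$ by $-\omega$ changes the sign of $p$ and leaves $\rho$ unchanged. If $\tau>0$, $\theta\in S^2$ and $\zeta=\tau\theta+i\eta$, then for almost every $\eta\in\R^3$ one of the directions $\pm\omega$ gives $\Re p>0$.
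\end{Lemma}
\begin{proof}
The first claims follow from \eqref{eq:prho}, together with $|\zeta\cdot\omega|\le|\zeta|$ and $|\rho|\le|\zeta|+|p|$. For the last one, observe that
\[
-2|\zeta\cdot\omega|^2\Re p=\tau(\theta\cdot\omega)(\tau^2-|\eta|^2)+2\tau(\theta\cdot\eta)(\omega\cdot\eta),
\]
and that the right hand side is a nonzero polynomial in $\eta$.
\end{proof}

\section{A Carleman estimate and special solutions}\label{sec:carleman}

Until the end of Proposition \ref{prop:cgo}, $\rho\in\C^3$ and $p\in\C$ are arbitrary subject to $\rho\cdot\rho=p^2$. In particular $|p|\le|\rho|$. Constants never depend on $\rho$, $p$ or $\zeta$. For $\sigma\in C_c^\infty(B)$ we write
\[
L_\rho=e^{-\rho\cdot x}(p^2+p\sigma-\Delta)e^{\rho\cdot x}=-\Delta-2\rho\cdot\nabla+p\sigma .
\]
The following estimate requires no lower bound on $\Re\rho$.

\begin{Proposition}\label{prop:carleman}
For all $u\in C_c^\infty(B_3)$ one has $|\rho|\,\norm u_{L^2}\le C\norm{L_\rho u}_{L^2}$.
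\end{Proposition}
\begin{proof}
Let $t=1+4\norm\sigma_{L^\infty}^2$ and $w=e^{t|x|^2/2}u$. Put $X_j=\p_j+\rho_j-tx_j$ and $H=p^2-\sum_jX_j^2$, so that $e^{t|x|^2/2}L_\rho u=(H+p\sigma)w$. Since $[X_j,X_k]=0$ and $[X_j^*,X_k]=2t\delta_{jk}$, we have
\[
[H^*,H]=8t\sum_jX_jX_j^*+24t^2=4t\sum_j(X_j^*X_j+X_jX_j^*).
\]
It follows that
\begin{equation}\label{eq:treves}
\norm{Hw}^2\ge4t\sum_j\big(\norm{X_jw}^2+\norm{X_j^*w}^2\big)\ge24t^2\norm w^2 .
\end{equation}
From $p^2\norm w^2=(Hw,w)+\sum_j(X_jw,X_j^*w)$ and \eqref{eq:treves} we get $|p|^2\norm w^2\le t^{-1}\norm{Hw}^2$. In particular $\norm{p\sigma w}\le\frac12\norm{Hw}$. Since $X_j+X_j^*=2(\Re\rho_j-tx_j)$, estimate \eqref{eq:treves} also gives $|\Re\rho|\norm w\le C\norm{Hw}$. Finally $|\rho|^2=2|\Re\rho|^2-\Re p^2$, so
\[
|\rho|\norm w\le C\norm{Hw}\le2C\norm{(H+p\sigma)w}.\qedhere
\]
\end{proof}

The first part of the next lemma follows from Proposition \ref{prop:carleman} by duality. The second part is where the sign of $\Re p$ matters. The proof is in Appendix \ref{app:scalar}.

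\begin{Lemma}\label{lemma:scalar}
Let $\sigma\ge0$, let $k\ge2$ be an integer, and let $|\rho|$ be large. There are a function $a$ and a linear operator $S$, defined for $f\in H^k(\R^3)$ supported in $\ol B$, such that $L_\rho a=0$ and $L_\rho Sf=f$ in $B$, and
\[
\norm a_{H^{k+2}(B)}\le C,\qquad\inf_B|a|\ge C^{-1},\qquad\norm{Sf}_{H^{k+j}(B)}\le C|\rho|^{j-1}\norm f_{H^k}\quad(j=0,1,2).
\]
If $\rho=-p\,\omega$ with $\omega\in S^2$ and $\Re p>0$, then $a$ and $S$ can be chosen so that the equations hold in $\R^3$, and $e^{\rho\cdot x}(a-1)$ and $e^{\rho\cdot x}Sf$ belong to $H^2(\R^3)$.
\end{Lemma}

We now pass to Maxwell's equations. The anisotropic part of $\eps$ acts as a second order perturbation, which is the reason for the restriction on $|\rho|$ below.

\begin{Proposition}\label{prop:cgo}
Let $\eps$ be admissible and let $s\ge2$ be an integer. There are $C,\delta_0>0$ with the following property. If $0<|\rho|\le\delta_0|p|^2$, $|v|=1$ and $\rho\cdot v=0$, then $\nabla\times\nabla\times E+p^2\eps E=0$ has a solution in $B$ of the form
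\[
E=e^{\rho\cdot x}(av+\varphi\rho+r),
\]
where $a$ and $\varphi$ are scalar, $|a|\ge C^{-1}$, and
\[
\norm a_{C^s(\ol B)}+|p|^2\norm\varphi_{C^s(\ol B)}+|\rho|\,\norm r_{C^s(\ol B)}\le C .
\]
If moreover $\rho=-p\,\omega$ and $\Re p>0$, then the total field for $(\omega,v)$ has this form.
\end{Proposition}
\begin{proof}
The hypothesis implies $|p|\ge1/\delta_0$, so $|p|$ is as large as we wish. By i) and ii),
\[
\eps=\gamma I+p^{-2}Q,\qquad\gamma=1+\sigma/p,
\]
where $Q(\cdot,p)$ is bounded in $C^\infty$ and supported in a fixed compact subset of $B$. We look for $E$ in the form $E=A-p^{-2}\nabla(\gamma^{-1}\nabla\cdot A)$. A direct computation gives
\[
\nabla\times\nabla\times E+p^2\eps E=(p^2+p\sigma-\Delta)A+\frac{\nabla\sigma}{p+\sigma}\,\nabla\cdot A+QE .
\]
Write $A=e^{\rho\cdot x}U$ and $\nabla_\rho=\nabla+\rho$. Then $E=e^{\rho\cdot x}(U+\nabla_\rho\varphi)$ with $\varphi=-p^{-2}\gamma^{-1}\nabla_\rho\cdot U$, and the equation becomes $L_\rho U+\mathcal VU=0$, where
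\[
\mathcal VU=\frac{\nabla\sigma}{p+\sigma}\,\nabla_\rho\cdot U+QU-p^{-2}Q\nabla_\rho(\gamma^{-1}\nabla_\rho\cdot U).
\]
Take $a$ and $S$ from Lemma \ref{lemma:scalar} with $k=s+3$, and let $\norm U_*=\sum_{j=0}^2|\rho|^{-j}\norm U_{H^{k+j}(B)}$. Then
\[
\norm{\mathcal VU}_{H^k}\le C|\rho|^2|p|^{-2}\norm U_*,\qquad\norm{Sf}_*\le C|\rho|^{-1}\norm f_{H^k}.
\]
Hence $S\mathcal V$ has norm at most $C\delta_0\le1/2$. Since $\rho\cdot v=0$, we have $\nabla_\rho\cdot(av)=v\cdot\nabla a$, and therefore $\norm{\mathcal V(av)}_{H^k}\le C$. A Neumann series now gives a solution $U=av+U'$ with
\[
U'=-S\mathcal V(av+U'),\qquad\norm{U'}_*\le C|\rho|^{-1}.
\]
It follows that $\nabla_\rho\cdot U$ is bounded in $H^k(B)$, so $\norm\varphi_{H^k(B)}\le C|p|^{-2}\le C|\rho|^{-1}$. With $r=U'+\nabla\varphi$, the stated bounds follow from Sobolev embedding.

If $\rho=-p\,\omega$ and $\Re p>0$, we use the second part of Lemma \ref{lemma:scalar}. Then $U=av-S\mathcal VU$ is defined in $\R^3$, and $A-e^{\rho\cdot x}v\in H^2(\R^3)$. As $e^{\rho\cdot x}v$ is divergence free, $E$ solves \eqref{eq:maxwell} with $E^s\in L^2(\R^3)$. By Proposition \ref{prop:direct} it is the total field.
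\end{proof}

For compactly supported $g$, possibly vector or matrix valued, we use the notation
\[
\wh g(\zeta)=\int e^{\zeta\cdot x}g(x)\,dx,\qquad\M g(\zeta)=\int_{\R^3}\br\xi^{-4}|\wh g(\zeta+i\xi)|\,d\xi .
\]
If $g$ is supported in a fixed compact subset of $B$ and $h\in C^s(\ol B)$, then
\begin{equation}\label{eq:conv}
|\wh{hg}(\zeta)|\le C\norm h_{C^s(\ol B)}\int\br\xi^{-s}|\wh g(\zeta+i\xi)|\,d\xi\qquad(s\ge4).
\end{equation}
To see this, multiply $h$ by a cutoff function and write it as a Fourier integral. We now insert the special solutions into \eqref{eq:identity}.

\begin{Lemma}\label{lemma:main}
Let $\eps_1,\eps_2$ be admissible, and suppose that their far field patterns for $(\omega,v)$ agree on $\Lambda$, where $|v|=1$. Suppose that for large $|p|$
\[
\eps_1-\eps_2=\alpha(p)\,b(x,p)F(x,p),
\]
where $\alpha\neq0$ and $b$ are scalar, $b=1+O(|p|^{-1})$ in $C^\infty(\ol B)$, and $F(\cdot,p)$ is supported in a fixed compact subset of $B$. Let $x_0\in B$, $y=x-x_0$ and $s\ge4$.

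There are $C,\delta_1>0$ with the following property. Let $\delta(\zeta)\le\delta_1$ and $\zeta\cdot\omega\ne0$, define $p$ and $\rho$ by \eqref{eq:prho}, and assume that $\Re p>0$. Then for $F=F(\cdot,p)$ and all $v'\in\C^3$ with $\rho\cdot v'=0$,
\begin{equation}\label{eq:main}
|v'\cdot\wh F(\zeta)v|\le C\int\br\xi^{-s}\Big(\sum_{i=1}^3|v'\cdot\wh{y_iF}v|+\frac{|(v')^t\wh F|}{|p|}+|v'|\frac{|\rho^t\wh F|}{|p|^2}+|v'|\frac{|\wh F|}{|\rho|}\Big)(\zeta+i\xi)\,d\xi .
\end{equation}
\end{Lemma}
\begin{proof}
We may assume $|v'|=1$. The transpose $\eps_2^t$ is admissible. By \eqref{eq:sizes}, if $\delta_1$ is small we can apply Proposition \ref{prop:cgo}, with $s+1$ in place of $s$, both to $(\eps_2^t,\rho,v')$ and to $(\eps_1,-p\,\omega,v)$. This gives
\[
E'=e^{\rho\cdot x}(a'v'+\varphi\rho+r'),\qquad bE_1=e^{-p\,\omega\cdot x}(av+r),
\]
where $|a|,|a'|\ge C^{-1}$, and $a$, $a'$, $p^2\varphi$, $|\rho|r'$ and $pr$ are bounded in $C^{s+1}(\ol B)$. Since $\rho-p\,\omega=\zeta$, identity \eqref{eq:identity} reads
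\[
\int e^{\zeta\cdot x}\big[aa'\,v'\cdot Fv+a'\,v'\cdot Fr+\varphi\,\rho\cdot F(av+r)+r'\cdot F(av+r)\big]\,dx=0 .
\]
By Taylor's formula $aa'=c_0+\sum_iy_ic_i(x)$, where $c_0$ is a constant with $|c_0|\ge C^{-2}$ and the $c_i$ are bounded in $C^s(\ol B)$. We keep the term containing $c_0$ on the left and estimate the others by \eqref{eq:conv}.
\end{proof}

The last lemma of this section shows that an inequality of this kind forces the unknown to vanish, although it gives no information where $\delta(\zeta)$ is large.

\begin{Lemma}\label{lemma:uncertainty}
Let $g\in C_c^\infty(\R^3;\C^n)$, $x_0\in\supp g$ and $\theta\in S^2$, and assume that $\theta\cdot(x-x_0)<0$ on $\supp g\setminus\{x_0\}$. Let $y=x-x_0$. Then there are no constants $C,\delta_1>0$ such that
\begin{equation}\label{eq:forbidden}
|\wh g(\zeta)|\le C\big(\delta(\zeta)+\tau^{-1}\big)\M g(\zeta)+C\sum_{i=1}^3\M(y_ig)(\zeta),\qquad\zeta=\tau\theta+i\eta,
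\end{equation}
holds for all large $\tau$ and almost every $\eta$ with $\delta(\zeta)\le\delta_1$.
\end{Lemma}
\begin{proof}
After a rotation, $\theta=e_3$. Let $g_\tau=e^{\tau x_3}g$, and consider the probability measure $\mu_\tau=|g_\tau|^2dx/\norm{g_\tau}^2$. The point $x_0$ is the only maximum of $x_3$ on $\supp g$, so $\mu_\tau$ concentrates at $x_0$. Thus
\begin{equation}\label{eq:concentration}
\norm{y_ig_\tau}=o(\norm{g_\tau}),\qquad\tau\to\infty .
\end{equation}
Let $\ell(\tau)$ and $V(\tau)>0$ be the mean and the variance of $x_3$ with respect to $\mu_\tau$. The function $\ell$ is bounded and $\ell'=2V$. Hence $V$ is integrable on $(0,\infty)$, and
\begin{equation}\label{eq:variance}
\liminf_{\tau\to\infty}\tau V(\tau)=0 .
\end{equation}
Put $h(x_3)=\norm{g_\tau(\cdot,x_3)}_{L^2(\R^2)}$. The Cauchy--Schwarz inequality gives
\[
\Big(\int h\,dx_3\Big)^2\le\int\frac{dx_3}{V+(x_3-\ell)^2}\int\big(V+(x_3-\ell)^2\big)h^2\,dx_3=2\pi\sqrt V\,\norm{g_\tau}^2 .
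\]
By Minkowski's inequality and Plancherel's theorem, $\int|\wh g(\zeta)|^2d\eta_1d\eta_2\le(2\pi)^2(\int h)^2$ for each $\eta_3$. Therefore, for any $K>0$,
\begin{equation}\label{eq:strip}
\int_{|\eta_3|\le K\sqrt\tau}|\wh g(\zeta)|^2\,d\eta\le2K\sqrt{\tau V}\int_{\R^3}|\wh g(\zeta)|^2\,d\eta .
\end{equation}

We claim that $\delta(\zeta)\le3K^{-2}$ if $|\eta_3|\ge K\sqrt\tau$ and $\tau\ge K^2$. Recall that $\delta=|\zeta|^3/|\zeta\cdot\zeta|^2$ and $\zeta\cdot\zeta=\tau^2-|\eta|^2+2i\tau\eta_3$. If $|\eta|\le2\tau$, then $\delta\le5^{3/2}\tau^3/(4K^2\tau^3)\le3K^{-2}$. If $|\eta|\ge2\tau$, then $|\zeta\cdot\zeta|\ge\frac35|\zeta|^2$, and so $\delta\le3/\tau\le3K^{-2}$.

Suppose that \eqref{eq:forbidden} holds, and let $3K^{-2}\le\delta_1$. We estimate the $L^2(d\eta)$ norm of $\wh g$ by \eqref{eq:strip} in the strip $|\eta_3|\le K\sqrt\tau$, and by \eqref{eq:forbidden} and Young's inequality outside it. After dividing by this norm and using \eqref{eq:concentration}, we obtain
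\[
1\le\big(2K\sqrt{\tau V(\tau)}\big)^{1/2}+C'K^{-2}+o(1),\qquad\tau\to\infty,
\]
with $C'$ independent of $K$. For large $K$ this contradicts \eqref{eq:variance}.
\end{proof}

\section{Proof of the uniqueness theorem with two measurements}\label{sec:two}

Besides Lemmas \ref{lemma:main} and \ref{lemma:uncertainty}, we only need to check that one polarization gives a large enough leading term in \eqref{eq:main}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Suppose that $\eps_1\neq\eps_2$. Then $f\not\equiv0$, and $\alpha(p)\ne0$ for large $|p|$. We normalize $|v_\pm|=1$. Let $x_0$ be a point of $\supp f$ at maximal distance from $-10\,\omega$, and put
\[
\theta=\frac{x_0+10\,\omega}{|x_0+10\,\omega|}.
\]
Then $\theta\cdot(x-x_0)<0$ on $\supp f\setminus\{x_0\}$, and $\theta\cdot\omega\ge9/11>1/\sqrt2$.

Let $\zeta=\tau\theta+i\eta$ with $\delta(\zeta)$ small. By Lemma \ref{lemma:opposite}, for almost every $\eta$ one of the two incident waves has $\Re p>0$. Let $v\in\{v_+,v_-\}$ be its polarization. The quantities $\rho$ and $|p|$ are the same for both waves. Take
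\[
v'=\rho\times(\omega\times\ol v),\qquad\text{so that}\qquad\rho\cdot v'=0,\quad|v'|\le|\rho|,\quad v'\cdot v=-\rho\cdot\omega .
\]
Lemma \ref{lemma:main} with $F=fI$, $b=1$ and $s=4$ gives
\begin{equation}\label{eq:two1}
|\rho\cdot\omega|\,|\wh f(\zeta)|\le C|\rho\cdot\omega|\sum_i\M(y_if)(\zeta)+C\frac{|\rho|^2}{|p|^2}\M f(\zeta).
\end{equation}

We next bound $\rho\cdot\omega$ from below. By \eqref{eq:prho},
\[
\rho\cdot\omega=\frac{q(\zeta)}{2\,\zeta\cdot\omega},\qquad q(\zeta)=2(\zeta\cdot\omega)^2-\zeta\cdot\zeta .
\]
The quadratic form $q$ has signature $(+,-,-)$, and $q(\theta)>0$. Write $\eta=r\theta+\eta'$, where $\eta'$ is $q$-orthogonal to $\theta$. Then $q(\eta')=-q(\theta)\nu^2$ with $\nu\ge0$ comparable to $|\eta'|$, and
\[
q(\zeta)=q(\theta)\big(\tau+i(r+\nu)\big)\big(\tau+i(r-\nu)\big).
\]
Both of the last two factors have modulus at least $\tau$, and the larger one is comparable to $|\zeta|$. Hence $|\rho\cdot\omega|\ge c\tau$.

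If $|\eta|\le2\tau$, then $|\zeta\cdot\omega|\ge\tau/\sqrt2$ implies $|p|\le C\tau$, and thus $|\rho|\le C\tau\le C|\rho\cdot\omega|$. If $|\eta|\ge2\tau$, then $|p|\ge P/2\ge\frac3{10}|\zeta|$, and thus $|\rho|\le C|p|$. Using \eqref{eq:sizes} in the first case, we find in both cases
\[
\frac{|\rho|^2}{|p|^2|\rho\cdot\omega|}\le C\big(\delta(\zeta)+\tau^{-1}\big).
\]
Dividing \eqref{eq:two1} by $|\rho\cdot\omega|$ yields \eqref{eq:forbidden} for $g=f$. This contradicts Lemma \ref{lemma:uncertainty}, so $\eps_1=\eps_2$.

Finally, $\eps=(1+\sigma/p)I$ with $\sigma\ge0$ is admissible of order one, and it satisfies \eqref{eq:coercive} with $c=1$ at every $\lambda>0$. This gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
We have $R\omega=-\omega$ and $Rv=v$. If $E$ is the total field of $\eps_k$ for $(\omega,v)$, then by the symmetry $RE(Rx)$ is the total field for $(-\omega,v)$. So the far field patterns for $(-\omega,v)$ also agree, and Theorem \ref{thm:two} applies.
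\end{proof}

\section{Proof of the uniqueness theorem for anisotropic media}\label{sec:aniso}

Let $\eps_k=I+N_k/d_k$ be admissible of order $m$, and put $J=2m$. The polynomial $N_1d_2-N_2d_1$ has degree at most $J-1$. Therefore
\begin{equation}\label{eq:decomposition}
\eps_1-\eps_2=p^{-1}b(x,p)\sum_{j=0}^{J-1}p^{-j}F_j(x),\qquad b=\frac{p^{J}}{d_1d_2}=1+O(|p|^{-1}),
\end{equation}
with $F_j\in C_c^\infty(B;\C^{3\times3})$. We have to show that $\mathbf F=(F_0,\dots,F_{J-1})$ vanishes.

The data see different components of $\mathbf F$ with different strengths, and we need a norm that reflects this. For a tuple of matrices $\mathbf A=(A_0,\dots,A_{J-1})$ we write $\mathbf A(p)=\sum_jp^{-j}A_j$ and
\[
\N_\zeta(\mathbf A)=|\zeta|^J\sum_{j=0}^{J-1}(1+P)^{J-1-j}\big(|\zeta\times A_j|+(1+P)|A_j|\big).
\]
Here $P=P(\zeta)$, and cross products act on columns. Let $T(\zeta)\mathbf A$ be the list of all the matrices
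\[
\zeta^\beta(\zeta\cdot\zeta)^l\,\zeta\times A_j\quad(0\le l\le J-1-j),\qquad\zeta^\beta(\zeta\cdot\zeta)^lA_j\quad(0\le l\le J-j),
\]
where $\beta$ runs over the multi-indices with $|\beta|=J-l$. Then $T$ is a polynomial in $\zeta$. Since $|\zeta\cdot\zeta|=|\zeta|P$, the norm $|T(\zeta)\mathbf A|$ is comparable to $\N_\zeta(\mathbf A)$.

\begin{Lemma}\label{lemma:slow}
If $|\zeta|\ge2$ and $|\zeta'|\ge1$, then
\begin{equation}\label{eq:slow}
\N_{\zeta'}(\mathbf A)\le C\Big(1+\frac{|\zeta'-\zeta|}{1+P(\zeta)}\Big)^{2J}\N_\zeta(\mathbf A),\qquad|\p_{\zeta_i}T(\zeta)\mathbf A|\le\frac{C\N_\zeta(\mathbf A)}{1+P(\zeta)} .
\end{equation}
\end{Lemma}
\begin{proof}
The function $P$ is Lipschitz, since it is homogeneous of degree one and Lipschitz on the unit sphere. Also $1+P\le2|\zeta|$. Thus, when $\zeta$ is replaced by $\zeta'$, each of the quantities $|\zeta|$, $1+P$ and $|\zeta\times A_j|+(1+P)|A_j|$ grows at most by the factor $C(1+|\zeta'-\zeta|/(1+P))$. This proves the first estimate. The second follows from it by Cauchy's inequality on a disc of radius $(1+P)/4$.
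\end{proof}

The next lemma says that the leading terms in \eqref{eq:main} control $\N_\zeta$. It allows any choice of signs, because the signs will be dictated by Lemma \ref{lemma:opposite}.

\begin{Lemma}\label{lemma:algebra}
Let $P(\zeta)\ge1$. Let $\Omega$ consist of $M$ of the directions $\pm\omega_l$, with distinct indices $l$, and assume that $\zeta\cdot\omega\neq0$ for $\omega\in\Omega$. Then
\[
\N_\zeta(\mathbf A)\le C|\zeta|^JP^{J-1}\max\big\{|\rho\times\mathbf A(p)v|:\ \omega\in\Omega,\ |v|=1,\ v\cdot\omega=0\big\},
\]
where $p$ and $\rho$ depend on $\omega$ through \eqref{eq:prho}.
\end{Lemma}
\begin{proof}
Put $z=\zeta/|\zeta|$ and $\mu=z\cdot z$, so that $P=|\mu||\zeta|$. Let $Y_j=(-2/(\mu|\zeta|))^jA_j$ and $Y(t)=\sum_jt^jY_j$. For $t=z\cdot\omega$ we have
\[
\mathbf A(p)=Y(t),\qquad\rho=\frac{|\zeta|}{2t}(2tz-\mu\omega).
\]
Moreover, $\N_\zeta(\mathbf A)$ is comparable to $|\zeta|^{J+1}P^{J-1}\sum_j(|z\times Y_j|+|\mu||Y_j|)$. Define a matrix $\Phi(\omega)$ by
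\[
\Phi(\omega)u=\big(2(z\cdot\omega)z-\mu\omega\big)\times Y(z\cdot\omega)(\omega\times u),\qquad u\in\C^3.
\]
For $\omega\in\Omega$, the quantity $|\zeta||\Phi(\omega)|$ is bounded by a constant times the maximum in the statement. The entries of $\Phi$ are polynomials in $\omega$ of degree at most $J+1=2m+1$. By general position,
\[
\mathfrak m:=\sup_{S^2}|\Phi|\le C\max_\Omega|\Phi| .
\]
It is therefore enough to prove
\begin{equation}\label{eq:algebra}
\sum_j\big(|z\times Y_j|+|\mu||Y_j|\big)\le C\mathfrak m
\end{equation}
for all unit vectors $z\in\C^3$, including those with $\mu=0$, and all $Y_j$. By compactness we may restrict $z$ to a small neighborhood of a fixed $z_0$. Let $\mu_0=z_0\cdot z_0$.

A polynomial that vanishes on $S^2$ vanishes on $\Sigma=\{\omega\in\C^3:\omega\cdot\omega=1\}$. As the degree is bounded, it follows that $|\Phi|\le C\mathfrak m$ on any fixed compact subset of $\Sigma$.

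Fix $t\ne0$ with $t^2\neq\mu_0$. The plane $z_0\cdot\omega=t$ cuts $\Sigma$ in a nondegenerate conic. Choose three noncollinear points $\omega^1,\omega^2,\omega^3$ on it. They are linearly independent, because the plane misses the origin. None of them is parallel to $z_0$, because $t^2\ne\mu_0$. By the implicit function theorem they extend to continuous functions of $z$ near $z_0$, with $\omega^i\in\Sigma$ and $z\cdot\omega^i=t$.

For $i\neq k$ let $w=Y(t)(\omega^i\times\omega^k)$ and $n_i=2tz-\mu\omega^i$. We have $n_i\times w=\Phi(\omega^i)\omega^k$ and $n_k\times w=-\Phi(\omega^k)\omega^i$. Subtracting these, we get
\begin{equation}\label{eq:two_cross}
|n_i\times w|+|\mu|\,|(\omega^i-\omega^k)\times w|\le C\mathfrak m .
\end{equation}
At $z=z_0$ the vectors $n_i$ and $\omega^i-\omega^k$ are linearly independent. Indeed, if $\mu_0\neq0$, then $z_0\cdot n_i=\mu_0t\neq0$, whereas $z_0\cdot(\omega^i-\omega^k)=0$. If $\mu_0=0$, then $n_i=2tz_0$, and $\omega^k=\omega^i+cz_0$ would give $1=1+2ct$, that is $c=0$. Hence, for $z$ near $z_0$,
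\[
|w|\le C\big(|n_i\times w|+|(\omega^i-\omega^k)\times w|\big).
\]
Since $|\mu|\le1$, \eqref{eq:two_cross} gives $|\mu||w|\le C\mathfrak m$. Then $2t\,z\times w=n_i\times w+\mu\,\omega^i\times w$ gives $|z\times w|\le C\mathfrak m$. The vectors $\omega^i\times\omega^k$ with $i<k$ form a basis of $\C^3$, so
\[
|z\times Y(t)|+|\mu||Y(t)|\le C\mathfrak m .
\]
Using this for $J$ distinct values of $t$ and inverting a Vandermonde matrix, we obtain \eqref{eq:algebra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aniso}]
Suppose that $\mathbf F\not\equiv0$. Let $x_0$ be a point of $\supp\mathbf F$ at maximal distance from the origin, and let $\theta=x_0/|x_0|$. Then $\theta\cdot(x-x_0)<0$ on $\supp\mathbf F\setminus\{x_0\}$. Put
\[
g=T(-\nabla)\mathbf F,\qquad\text{so that}\qquad\wh g(\zeta)=T(\zeta)\wh{\mathbf F}(\zeta).
\]
The components of $g$ include, up to sign, all derivatives of $\mathbf F$ of order $J$. If $g$ vanished in a ball centered at $x_0$, then $\mathbf F$ would be a polynomial there which is zero in a half ball, contrary to $x_0\in\supp\mathbf F$. So $x_0\in\supp g\subset\supp\mathbf F$, and the hypotheses of Lemma \ref{lemma:uncertainty} hold. We will derive \eqref{eq:forbidden}.

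Let $\zeta=\tau\theta+i\eta$ with $\tau\ge2$ and $\delta=\delta(\zeta)$ small, so that $P\ge1/\delta\ge1$. Any three of the $\omega_l$ are linearly independent. Hence there is a fixed $c>0$ such that $|\zeta\cdot\omega_l|\ge c|\zeta|$ for all but at most two indices $l$. We choose $M$ such indices. By Lemma \ref{lemma:opposite}, for almost every $\eta$ we can then choose the signs so that $\Re p>0$ for each of the resulting directions. Call this set of directions $\Omega$. For $\omega\in\Omega$ we have $P/2\le|p|\le CP$.

Fix $\omega\in\Omega$ and a unit vector $v$ with $v\cdot\omega=0$. We apply Lemma \ref{lemma:main} to \eqref{eq:decomposition}, with $F=\mathbf F(p)$, $s=2J+5$, and $v'=\rho\times e_k$ for $k=1,2,3$. By \eqref{eq:sizes} this gives
\begin{equation}\label{eq:an1}
|\rho\times\wh F(\zeta)v|\le C\int\br\xi^{-s}\Big(\sum_i|\rho\times\wh{y_iF}|+\delta\big(|\rho\times\wh F|+|\rho^t\wh F|+P|\wh F|\big)\Big)(\zeta+i\xi)\,d\xi .
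\end{equation}
For $w\in\C^3$ we have the identity
\[
|\rho|^2\rho\cdot w=p^2\,\ol\rho\cdot w-\rho\cdot(\ol\rho\times(\rho\times w)).
\]
It shows that $|\rho\cdot w|\le|\rho\times w|+|p||w|$. Also $|\rho\times w|\le|\zeta\times w|+|p||w|$. Consequently, for any tuple $\mathbf A$,
\[
|\zeta|^JP^{J-1}\big(|\rho\times\mathbf A(p)|+|\rho^t\mathbf A(p)|+P|\mathbf A(p)|\big)\le C\N_\zeta(\mathbf A).
\]
We insert this in \eqref{eq:an1} and use Lemma \ref{lemma:algebra} on the left. With $\zeta'=\zeta+i\xi$, the result is
\begin{equation}\label{eq:an2}
|\wh g(\zeta)|\le C\int\br\xi^{-s}\Big(\sum_i\N_\zeta\big(\wh{y_i\mathbf F}(\zeta')\big)+\delta\,\N_\zeta\big(\wh{\mathbf F}(\zeta')\big)\Big)\,d\xi .
\end{equation}

It remains to express the right hand side in terms of $g$. Since $|\zeta|,|\zeta'|\ge\tau\ge2$, Lemma \ref{lemma:slow} gives $\N_\zeta(\mathbf A)\le C\br\xi^{2J}|T(\zeta')\mathbf A|$. Differentiating $\wh g=T\wh{\mathbf F}$, we find
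\[
T\,\wh{y_i\mathbf F}=\wh{y_ig}-(\p_{\zeta_i}T)\wh{\mathbf F}.
\]
By \eqref{eq:slow} and the Lipschitz continuity of $P$, the last term is bounded at $\zeta'$ by
\[
\frac{C|\wh g(\zeta')|}{1+P(\zeta')}\le\frac{C\br\xi}{P(\zeta)}|\wh g(\zeta')|\le C\br\xi\,\delta\,|\wh g(\zeta')| .
\]
Since $s=2J+5$, estimate \eqref{eq:an2} becomes
\[
|\wh g(\zeta)|\le C\delta(\zeta)\M g(\zeta)+C\sum_i\M(y_ig)(\zeta).
\]
This contradicts Lemma \ref{lemma:uncertainty}. Hence $\mathbf F=0$, and $\eps_1=\eps_2$ by \eqref{eq:decomposition}.
\end{proof}

\appendix

\section{The volume integral equation}\label{app:direct}

Here we prove Proposition \ref{prop:direct}. The Fredholm property is known in various settings, see \cite{CDS}. We include the short argument for matrix valued $\eps$.

\begin{proof}[Proof of Proposition \ref{prop:direct}]
The set of $p$ for which $d(\cdot,p)$ has no zeros in $\ol B$ and \eqref{eq:coercive} holds with some $c$ is open. It contains $-i\Lambda$, and by passivity it contains $\{\Re p>0\}$. Let $\mathcal O$ be its component containing this half plane. Then $-i\Lambda\subset\mathcal O$.

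A solution of \eqref{eq:LS} is determined by its restriction to $B$. So it is enough to invert the holomorphic family
\[
\mathcal A(p)=I+1_B(p^2-\nabla\nabla\cdot)R_0(p)(\eps-I)\qquad\text{on }L^2(B;\C^3).
\]
Let $\Pi=-\nabla\nabla\cdot R_0(0)$ be the orthogonal projection of $L^2(\R^3;\C^3)$ onto the gradient fields. The second derivatives of $(e^{-p|x|}-1)/|x|$ are $O(|x|^{-1})$ near the origin. Hence $\mathcal A(p)$ differs from $I+1_B\Pi(\eps-I)$ by a compact operator.

On $L^2(\R^3;\C^3)$, the operator $I+\Pi(\eps-I)$ is triangular with respect to $\operatorname{Ran}\Pi\oplus\operatorname{Ker}\Pi$, with diagonal blocks $\Pi\eps\Pi$ and $I$. It is invertible by \eqref{eq:coercive} and the Lax--Milgram lemma. It is also triangular with respect to $L^2(B)\oplus L^2(\R^3\setminus B)$, with diagonal blocks $I+1_B\Pi(\eps-I)$ and $I$. So the first of these blocks is invertible, and $\mathcal A(p)$ is Fredholm of index zero in $\mathcal O$.

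Let $\Re p>0$. Then $(p^2-\nabla\nabla\cdot)R_0(p)$ is bounded on $L^2(\R^3)$. Thus solutions of \eqref{eq:LS} have $E^s\in L^2(\R^3)$, and an element of the kernel of $\mathcal A(p)$ extends to an $L^2$ solution of $\nabla\times\nabla\times E+p^2\eps E=0$. Any such solution satisfies
\[
0=\Re(p^{-1})\norm{\nabla\times E}^2+\Re\int p\,\eps E\cdot\ol E\,dx\ge(\Re p)\norm E^2 ,
\]
and so it vanishes. This proves the statements for $\Re p>0$. The rest follows from the analytic Fredholm theorem \cite[Theorem C.8]{DZ}.
\end{proof}

\section{Some results concerning the scalar operator}\label{app:scalar}

We prove the two parts of Lemma \ref{lemma:scalar} separately. In both we use that, if $L_\rho u=f$ in $B_2$ and $|\rho|\ge1$, then
\begin{equation}\label{eq:interior}
\norm u_{H^{k+2}(B)}+|\rho|\norm u_{H^{k+1}(B)}\le C\big(\norm f_{H^k(B_2)}+|\rho|^2\norm u_{H^k(B_2)}\big).
\end{equation}
This is the interior elliptic estimate, applied to the derivatives of $u$ on balls of radius comparable to $|\rho|^{-1}$. Because of \eqref{eq:interior}, we only need the bound for $S$ with $j=0$, on $B_2$.

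\subsection{General $\rho$}
Let $\Psi=(1-h^2\Delta)^{-k/2}$ with $h>0$ small, and let $\chi\in C_c^\infty(B_3)$ equal one near $\ol B_2$. For $u\in C_c^\infty(B_2)$ and $L=L_{-\rho}$,
\[
L(\chi\Psi u)=\chi\Psi Lu+p\chi[\sigma,\Psi]u+[L,\chi]\Psi u .
\]
By the semiclassical calculus \cite[Chapter 4]{Zw}, the operator $[\sigma,\Psi]\Psi^{-1}$ is $O(h)$ on $L^2$, and the $H^1$ norm of $\Psi u$ outside a neighborhood of $\ol B_2$ is $O(h)\norm{\Psi u}$. Applying Proposition \ref{prop:carleman} to $\chi\Psi u$, we obtain
\[
|\rho|\norm{\Psi u}\le C\norm{\Psi Lu}+Ch|\rho|\norm{\Psi u}.
\]
We fix $h$ small, independently of $\rho$, and conclude that $|\rho|\norm u_{H^{-k}}\le C\norm{L_{-\rho}u}_{H^{-k}}$. The operator $L_{-\rho}$ is the transpose of $L_\rho$. By duality there is a linear operator $S=S_{k,\sigma}$ on $H^k(\R^3)$, of norm at most $C|\rho|^{-1}$, with $L_\rho Sf=f$ in $B_2$.

To construct $a$, let $\psi=-S_{k+3,0}(p\sigma)$. This function is bounded in $H^{k+3}(\R^3)$ and solves $\Delta\psi+2\rho\cdot\nabla\psi=p\sigma$ in $B_2$. Hence $L_\rho e^\psi=-(\nabla\psi\cdot\nabla\psi)e^\psi$ there. We set
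\[
a=e^\psi+S_{k+2,\sigma}\big((\nabla\psi\cdot\nabla\psi)e^\psi\big).
\]
Then $L_\rho a=0$ in $B_2$, and $a=e^\psi+O(|\rho|^{-1})$ in $H^{k+2}(B)$. This gives both bounds on $a$ for large $|\rho|$.

\subsection{The outgoing solution}
Let $\rho=-p\,\omega$ with $\Re p>0$. The operator $G=e^{-\rho\cdot x}R_0(p)e^{\rho\cdot x}$ is convolution with
\[
\frac{e^{-p(|x|-\omega\cdot x)}}{4\pi|x|}.
\]
Regard $pG$ as an entire function of $p$ with values in the operators on $L^2(B_3)$. It is $O(|p|)$ for $\Re p\ge0$, since the kernel of $G$ is bounded by $(4\pi|x|)^{-1}$. It is bounded on the imaginary axis by the free resolvent estimate
\[
\norm{1_{B_3}R_0(i\lambda)1_{B_3}}\le C(1+|\lambda|)^{-1},\qquad\lambda\in\R,
\]
see \cite[Theorem 3.1]{DZ}. The Phragm\'en--Lindel\"of principle gives
\begin{equation}\label{eq:free}
\norm G_{L^2(B_3)\to L^2(B_3)}\le C|p|^{-1},\qquad\Re p>0 .
\end{equation}

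Next, $\Re(pGf,f)\ge0$ for $f\in L^2(B)$. To see this, replace $\omega$ by $\mu\omega$ in the kernel, where $0<\mu<1$. Then $pG$ becomes the Fourier multiplier with symbol
\[
\big((1-\mu^2)p+2i\mu\,\omega\cdot\xi+|\xi|^2/p\big)^{-1},
\]
whose real part is positive. The claim follows on letting $\mu\to1$. Consequently $K=p\sqrt\sigma\,G\sqrt\sigma$ satisfies $\norm{(I+K)^{-1}}\le1$ on $L^2(B)$.

For $f$ supported in $\ol B$, the equation $u=G(f-p\sigma u)$ therefore has the unique solution
\[
u=Sf=Gf-pG\sqrt\sigma\,(I+K)^{-1}\sqrt\sigma\,Gf .
\]
It satisfies $L_\rho u=f$ in $\R^3$ and $e^{\rho\cdot x}u\in H^2(\R^3)$. By \eqref{eq:free}, $\norm u_{L^2(B_3)}\le C|p|^{-1}\norm f_{L^2}$. Differentiating the equation gives $\p_ju=S(\p_jf-p(\p_j\sigma)u)$. By induction, for every $k$,
\[
\norm{Sf}_{H^k(B_3)}\le C_k|p|^{-1}\norm f_{H^k}.
\]

Now let $a=1-S(p\sigma)$. This function is bounded in every $H^k(B_3)$, it solves $L_\rho a=0$, and $a=1-pG(\sigma a)$. The differential equation can be written as
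\begin{equation}\label{eq:transport}
2\,\omega\cdot\nabla a+\sigma a=p^{-1}\Delta a=O(|p|^{-1})\qquad\text{uniformly in }B_3 .
\end{equation}
Let $x\in B_3$ with $x\cdot\omega=-2$. For $x'\in B$ the phase $\phi(x')=|x-x'|-\omega\cdot(x-x')$ is smooth and nonnegative, and $\omega\cdot\nabla\phi\ge1$. Two integrations by parts in the integral defining $G(\sigma a)(x)$ give $a(x)=1+O(|p|^{-1})$. Integrating \eqref{eq:transport} from the plane $x\cdot\omega=-2$, we find
\[
a(x)=\exp\Big(-\frac12\int_{-\infty}^0\sigma(x+r\omega)\,dr\Big)+O(|p|^{-1}),\qquad x\in B .
\]
So $|a|$ is bounded below in $B$ for large $|p|$. This completes the proof of Lemma \ref{lemma:scalar}. \qed

\end{document}
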